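# The mean-field transition in a finite small world: a sharp criterion in two dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The generating function solution of percolation on small-world networks describes an infinite system with a fixed density of shortcuts. We determine when it describes a finite one. In any dimension, if the side $L$ is large compared with the lattice correlation length, the solution is asymptotically exact outside an explicit critical window. Inside the window the outbreak sizes converge to Aldous's random-graph limit. On the square lattice we also prove the converse: this limit occurs if and only if the number of shortcuts is large compared with $\pi(L)^{-2}$, where $\pi$ is the critical one-arm probability. With the accepted exponents this means $L^{5/24}$ shortcuts. We find the orders of the window, the critical outbreaks and the epidemic, and correct an amplitude in an earlier scaling form.

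## I. Introduction

The small-world model [1] is a regular lattice to which a density $\phi$ of random shortcuts has been added. In two dimensions it is a natural model of plant disease, with lattice bonds for local contagion and shortcuts for transport by wind or insects. An outbreak is then a component of bond percolation on the network.

Newman, Jensen and Ziff [2], extending a method of Moore and Newman [3], expressed the threshold, the mean outbreak size and the epidemic size in terms of the cluster-size distribution of the lattice. They evaluated these by series expansion for $L=\infty$. Turova and Vallier [4] later proved the threshold and epidemic formulas for fixed parameters, with the lattice subcritical. The case of rare shortcuts is more delicate, because the lattice is then nearly critical at the threshold. Ozana [5] proposed a finite-size scaling theory for it, and Hastings [6] gave a scaling theory of the corresponding crossover in spin models and the contact process. Both are heuristic. We know of no published proof of how many shortcuts a finite lattice needs to have a mean-field transition.

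In this paper we answer that question, allowing all parameters to depend on $L$. We first show, in every dimension and without assumptions on critical exponents, that it suffices for $L$ to be large compared with the correlation length. We then show that on the square lattice the condition is also necessary. Treating subcritical clusters as weighted vertices in Aldous's theorem [7] is an established method [8, 9]. The new ingredients are a moment inequality that makes the method work up to the sharp scale, and an obstruction that rules out the mean-field limit beyond it.

## II. Moment formalism

We begin in general dimension and specialize in Section IV. The lattice is the torus $(\mathbb Z/L\mathbb Z)^d$, $d\ge2$, with $n=L^d$ sites and bonds along the axes out to a fixed range $k$. We add a Poisson number of shortcuts, with mean $dk\phi n$ and independent uniform ends. Every bond and shortcut is occupied with probability $p$. The density of ends of occupied shortcuts is
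$$t=2dk\phi p,$$
and the number joining disjoint sets $A,A'$ is Poisson with mean $t|A||A'|/n$.

A *cluster* uses occupied lattice bonds only, while a *component* also uses shortcuts. The component sizes are $C_1\ge C_2\ge\cdots$. Limits are taken as $L\to\infty$, and $o_P,O_P$ denote orders in probability. Constants in $\lesssim$ and $\asymp$ are uniform in $L$, $p$ and $\phi$. Standard percolation facts are taken from [10].

Let $K$ be the cluster of the origin on $\mathbb Z^d$, let $R$ be its radius in the maximum norm, and let $B_r=[-r,r]^d$. We write $K_v,R_v$ for the cluster and radius at another site. Below the lattice threshold $p_0$ the moments $\chi_j=E|K|^j$ are finite, and $\chi=\chi_1$ increases continuously to infinity.

Put $x=t\chi$, with $x=\infty$ for $p\ge p_0$. The solution of [2] places the threshold $p_c(\phi)$ at $x=1$. It gives the mean outbreak size as $\chi/(1-x)$, and the epidemic fraction as the largest root $S$ of
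$$S=M(tS),\qquad M(h)=E\big[1-e^{-h|K|}\big].\tag{1}$$

The correlation length $\zeta(p)$ is the least integer $r\ge k$ for which $B_r$ is connected to the outside of $B_{2r}$ with probability at most a small fixed constant. The usual Peierls argument on blocks gives
$$P(B_\zeta\leftrightarrow B_r^c)\lesssim e^{-cr/\zeta}.\tag{2}$$
We use three scales,
$$b=(n\chi_2)^{1/3},\qquad w=\frac{b^2}{n\chi},\qquad a=\frac bw .\tag{3}$$
Let $\gamma(\lambda)=(\gamma_1,\gamma_2,\dots)$ be the ordered lengths of the excursions, above its running minimum, of Brownian motion with drift $\lambda-s$ at time $s$. This is the limit law for critical Erdős–Rényi graphs [7].

**Theorem 1.** *Suppose $0<p<p_0$, $\phi>0$ and $L/\zeta(p)\to\infty$. Then $w\to0$, and the following hold.*

*(a) If $(x-1)/w\to-\infty$, then $n^{-1}\sum_jC_j^2=(1+o_P(1))\,\chi/(1-x)$.*

*(b) If $(x-1)/w\to\lambda\in\mathbb R$, then $(C_j/a)_{j\ge1}$ converges in distribution in $\ell^2$ to $\gamma(\lambda)$.*

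*(c) If $(x-1)/w\to+\infty$, then $C_1=(1+o_P(1))\,nS$ and $C_2=o_P(nS)$.*

We need Hutchcroft's universal tightness theorem [11, Theorem 2.2]. For a finite set $A$ in any graph, let $Y_A=\max_v|K_v\cap A|$, and let $\mu_A$ be the least integer $m$ with $P(Y_A\ge m)\le1/e$. Then for $\alpha\ge1$ and $0<\epsilon\le1$, with universal constants,
$$\begin{gathered}P(Y_A\ge\alpha\mu_A)\lesssim e^{-c\alpha},\qquad P(Y_A<\epsilon\mu_A)\lesssim\epsilon,\\ P(|K_v\cap A|\ge\alpha\mu_A)\lesssim e^{-c\alpha}P(|K_v\cap A|\ge\mu_A).\end{gathered}\tag{4}$$
Following Hutchcroft, we use this to compare moments.

**Lemma.** *There is a constant $A_0$ such that for $p<p_0$, $r\ge A_0\zeta$ and $j=0,1,2,3$,*
$$E[|K|^j;R>r]\lesssim r^{-d}(r^d\chi_2)^{(j+1)/3}e^{-cr/\zeta}.\tag{5}$$
*Moreover,*
$$\chi_3\lesssim\zeta^{d/3}\chi_2^{4/3}.\tag{6}$$

*Proof.* Write $Y_r,\mu_r$ when $A=B_r$. We have $Y_r^3\le\sum_{v\in B_r}|K_v|^2$, and $Y_r\ge\mu_r/2$ with probability at least $1/e$. Hence $\mu_r\lesssim(r^d\chi_2)^{1/3}$.

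Let $N$ count the clusters containing a site $v\in B_r$ with $R_v>r$. Covering $B_r$ by translates of $B_\zeta$ and using (2) gives $P(N\ge1)\lesssim e^{-cr/\zeta}$. This probability is at most $1/2$ if $A_0$ is large. The BK inequality gives $P(N\ge i)\le P(N\ge1)^i$, so $EN^2\lesssim e^{-cr/\zeta}$.

Summing over $v\in B_r$, then using Cauchy–Schwarz and (4),
$$|B_r|\,E[|K|^j;r<R\le2r]\le E\big[NY_{3r}^{j+1}\big]\lesssim e^{-cr/\zeta}\mu_{3r}^{j+1}.$$
Adding these bounds over dyadic shells gives (5). The last inequality in (4) gives $E|K\cap B_r|^3\lesssim\mu_r\chi_2$. Adding this to (5) with $j=3$ and $r=A_0\zeta$ gives (6). ∎

Assume now that $L/\zeta\to\infty$. By Cauchy–Schwarz and (6),
$$w\le\Lambda:=\frac{n\chi_3}{b^4}\lesssim(\zeta/L)^{d/3}\to0.\tag{7}$$

A torus cluster is stochastically smaller in size than $K$ [12], and the two agree in law on the event $R\le L/4$. For increasing $g\ge0$, summing over sites of the torus therefore gives
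$$0\le nEg(|K|)-E\sum_vg(|K_v|)\le nE[g(|K|);R>L/4].\tag{8}$$
By (5), the right side is $o(b^{j+1})$ when $g(y)\le y^j$.

Given $K_u$, a site $v\notin K_u$ has its cluster in a smaller graph. Pairs of sites in different clusters thus contribute at most the product of the means, and
$$\operatorname{Var}\sum_vg(|K_v|)\le nE\big[|K|\,g(|K|)^2\big].\tag{9}$$

Let $W_j$ be the sum of the $j$th powers of the torus cluster sizes, and let $K_{\max}$ be the largest size. Then
$$K_{\max}=o_P(b),\qquad W_2=n\chi+o_P(b^2),\qquad W_3=(1+o_P(1))b^3.\tag{10}$$
The first statement follows from $EW_4\le\Lambda b^4$. The second follows from (8) and (9) with $g(y)=y$. For the third take $g(y)=\min(y,b)^2$. This truncation is inactive with high probability, changes the mean by at most $\Lambda b^3$, and has variance at most $\Lambda b^6$.

*Proof of Theorem 1(b).* Proposition 4 of [7] concerns vertices of weights $y_i$, joined independently with probabilities $1-e^{-qy_iy_j}$. Put $\sigma_j=\sum_i y_i^j$. If
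$$\sigma_3/\sigma_2^3\to1,\qquad q-1/\sigma_2\to\lambda,\qquad \max_i y_i/\sigma_2\to0,$$
then the ordered component weights converge to $\gamma(\lambda)$ in $\ell^2$.

Given the clusters, our network has this form. The weights are the cluster sizes divided by $a$, and $q=ta^2/n=x/w$. By (10),
$$\sigma_2=w+o_P(w^2),\qquad\sigma_3=(1+o_P(1))w^3,\qquad\max_i y_i=o_P(w).$$
The three conditions hold in probability. Applying the proposition conditionally along almost surely convergent subsequences proves (b). ∎

## III. Exploration of the components

Outside the window we use a version of Sellke's construction [13], known for multiplicative graphs from [14]. Condition on the clusters. Give a cluster of size $y$ an independent exponential clock of rate $ty/n$, and keep a queue of sites.

While the queue is nonempty, process its sites at unit speed. Reveal each shortcut of the current site at a uniform moment during its processing, and append any newly reached cluster. While the queue is empty, we idle. The clocks run only during idle time, and an unreached cluster whose clock rings enters the queue.

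In either state an unreached cluster of size $y$ is reached at rate $ty/n$. The reaching times are therefore independent exponentials. Let $F(s)$ be the total size of the clusters reached by time $s$, and put $Z(s)=F(s)-s$. Then:

- The idle time up to $s$ is $-\inf_{[0,s]}Z$.
- The busy periods are the excursions of $Z$ above its infimum, and their lengths are the component sizes.
- Given the network, a component of size $C$ starts at an idle time that is exponential with rate $tC/n$.

The conditional mean of $F$ is the concave function $\bar F(s)=\sum_v(1-e^{-ts|K_v|/n})$. Symmetrize with random signs, order the clusters by reaching time, and apply Doob's inequality. Conditionally on the clusters, this gives
$$E\sup_{s\le s_1}|F-\bar F|\le4\Big[\sum_v|K_v|\min(1,ts_1|K_v|/n)\Big]^{1/2}.\tag{11}$$

We also use a path-counting bound. Restrict the network to a family of clusters with sizes $y_i$, and suppose $\rho=(t/n)\sum y_i^2<1$. Summing over chains of shortcuts gives
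$$E\big[\text{size of the component of cluster }i\big]\le y_i/(1-\rho).\tag{12}$$

*Proof of Theorem 1(a).* For the family of all clusters, (10) gives $\rho=x+o_P(w)$. By (12), the conditional mean of $\sum C_j^2$ is at most $(1+o_P(1))n\chi/(1-x)$. By Markov's inequality it suffices to prove a matching lower bound in probability.

Take $s_1=n/(tb)$. For $s\le s_1$ we have $|\bar F(s)-tsW_2/n|\le W_3/(2b^2)$. Hence (10) and (11) give
$$\sup_{s\le s_1}|F(s)-xs|=O_P(b).$$
Both $xs_1=b/w$ and $(1-x)s_1=b(1-x)/(xw)$ are much larger than $b$.

Fix $\delta>0$ and put $u=(1+\delta)(1-x)s_1$. With high probability, the components started by idle time $u$ have total size at least $(1-\delta)xs_1$. Given the network, the mean of this total is at most $(tu/n)\sum C_j^2$. Thus with high probability
$$(tu/n)\sum_jC_j^2\ge(1-\delta)^2xs_1.$$
Letting $\delta\to0$ gives the lower bound. ∎

Above the threshold put
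$$h=tS,\qquad s_*=nS,\qquad D=E\min(h|K|,1)^2.$$
The function $(1-e^{-uy})-u(1-e^{-y})$ has the sign of $1-u$. For fixed $u>0$ with $u\ne1$, its modulus is comparable to $\min(y,1)^2$. Since $M(h)=S$,
$$M(uh)-uS\ge c_uD\quad(0<u<1),\qquad M(uh)-uS\le-c_uD\quad(u>1).\tag{13}$$

The conclusion of (c) follows from three properties:

- **(P1)** For each $\delta\in(0,1/4)$, with high probability $Z>0$ on $[\delta s_*,(1-\delta)s_*]$ and $Z((1+\delta)s_*)\le-c_\delta nD$.
- **(P2)** $\inf_{[0,s_*/2]}Z=-o_P(nD)$.
- **(P3)** $hnD\to\infty$.

Indeed, by (P1) and (P2), one busy period covers $[\delta s_*,(1-\delta)s_*]$ and ends before $(1+\delta)s_*$. Every other busy period starting before idle time $c_\delta nD$ has length at most $2\delta s_*$. Each of the two largest components, if larger than $2\delta s_*$, starts before that idle time except with probability $\exp(-2\delta c_\delta hnD)$. This tends to zero by (P3), and $\delta$ is arbitrary.

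*Proof of Theorem 1(c).* Equation (1) gives
$$x-1=\frac th\,E\big[h|K|-1+e^{-h|K|}\big]\le\tfrac12th\chi_2.\tag{14}$$
Hence $hb\ge2(x-1)/(xw)\to\infty$. For any fixed $A$ we eventually have $h\ge A/b$, and then
$$nD\ge(A/b)^2\,nE[|K|^2;|K|\le b/A]\ge A^2b\,(1-A\Lambda).$$
So $nD/b\to\infty$, and (P3) follows.

Splitting at $|K|=b$ and using $1/h\le b$,
$$nE\big[|K|\min(h|K|,1)\big]\le b\,nD+\Lambda b^2=o\big((nD)^2\big).$$
By (8) and (9), $\bar F(us_*)=nM(uh)+o_P(nD)$ for each fixed $u\le2$. By (11), $\sup_{s\le2s_*}|F-\bar F|=o_P(nD)$.

Apply (13) at $u=\delta$, $1-\delta$ and $1+\delta$. The function $\bar F(s)-s$ is concave and vanishes at zero. With high probability it is therefore nonnegative on $[0,(1-\delta)s_*]$, at least a constant times $nD$ on $[\delta s_*,(1-\delta)s_*]$, and at most a negative constant times $nD$ at $(1+\delta)s_*$. This gives (P1) and (P2). ∎

## IV. The square lattice

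Now let $d=2$, $k=1$ and $0<\phi\le1$, so that $p_0=1/2$ and $t=4\phi p$. Write $\theta(p)=P(|K|=\infty)$ and
$$\pi(r)=P_{1/2}(R\ge r),\qquad\zeta_*=\zeta(p_c(\phi)),\qquad\Gamma=\phi L^2\pi(L)^2 .$$

**Theorem 2.**

*(a) Suppose $\Gamma\to\infty$. Then Theorem 1 applies to all $p>0$ with $x\le2$, and the conclusion of its part (c) holds for all $p\le1$ with $x\ge2$. Every real value of $(x-1)/w$ is attained for large $L$, and in the window*
$$w\asymp(\zeta_*/L)^{2/3},\qquad a\asymp L^{4/3}\zeta_*^{2/3}\pi(\zeta_*).\tag{15}$$

*(b) Suppose $\Gamma$ is bounded. Then no choice of $p=p_L$, normalization $a_L$ and $\lambda$ makes $(C_j/a_L)$ converge in distribution in $\ell^2$ to $\gamma(\lambda)$, even along a subsequence. At $p=p_c(\phi)$, the ratio $C_1/(L^2\pi(L))$ is tight in $(0,\infty)$.*

Thus a mean-field window exists if and only if $\Gamma\to\infty$.

We use Kesten's near-critical theory [15], reviewed in [16], together with the van den Berg–Kesten one-arm bound [17]. Our $\zeta$ is comparable to Kesten's characteristic length. Put $\tilde\zeta=\zeta(\min(p,1-p))$, which is infinite at $p=1/2$. Then
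$$\pi(r')\gtrsim(r/r')^{1/2}\pi(r)\quad(1\le r\le r'),\tag{16}$$
$$P_p(R\ge r)\asymp\pi(r)\quad(r\le\tilde\zeta),\qquad\theta(p)\asymp\pi(\tilde\zeta)\quad(p>1/2),\tag{17}$$
$$E[|K|^j;|K|<\infty]\asymp\tilde\zeta^{2j}\pi(\tilde\zeta)^{j+1}\quad(j=1,2,3;\ p\ne1/2).\tag{18}$$
These hold for $p$ bounded away from $0$ and $1$. Near the endpoints we need only the upper bounds and $\theta\asymp1$ near $p=1$, which are elementary.

Three consequences hold uniformly in $p$ and $r\ge1$:
$$P(R>r)\lesssim\pi(r)+\theta,\qquad\sum_{v\in B_r}P(0\leftrightarrow v)\lesssim r^2(\pi(r)+\theta)^2,\tag{19}$$
$$E[|K|;R\le r]\lesssim r^2\pi(r)^2.\tag{20}$$
The first follows from (17) and monotonicity. For the second, bound a connection by two arms in disjoint boxes and sum using (16). This also works on the torus. For $p\le1/2$ or $r\le\tilde\zeta$ it implies (20). Otherwise (20) follows from (18) and (16).

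Call a torus cluster *wide at scale $r$* if its diameter exceeds $r$, and let $N_r$ count such clusters. For all $p$ and $r\le L/10$,
$$EN_r^2\lesssim(L/r)^4.\tag{21}$$
To see this, note that each wide cluster crosses one of $O((L/r)^2)$ annuli of radii $r/10$ and $r/3$. For $p\le1/2$, the number of clusters crossing one annulus has a geometric tail by the RSW and BK inequalities. For $p>1/2$, distinct crossing clusters are separated by disjoint dual crossings, to which the same bound applies. Minkowski's inequality gives (21).

By (16), increasing $r$ by a factor $A$ multiplies $r^2\pi(r)^2$ by between $cA$ and $A^2$. Also $p_c(\phi)\ge p_c(1)>0$. So (18) gives
$$\phi\asymp\zeta_*^{-2}\pi(\zeta_*)^{-2},\qquad\zeta(p)\asymp\zeta_*\quad(1/2\le x\le2).\tag{22}$$
In particular $\Gamma\to\infty$ exactly when $L/\zeta_*\to\infty$, and $\Gamma$ is bounded exactly when $L/\zeta_*$ is.

**Proposition.** *Uniformly in $\phi$,*
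$$S=\frac{2\chi^2}{\chi_2}\,\frac{x-1}{x^2}\,\big[1+O(x-1)\big]\asymp\pi(\zeta_*)(x-1)\qquad(1<x\le2),\tag{23}$$
$$D\asymp S\asymp\pi(\zeta_*)+\theta(p)\qquad(x\ge2).\tag{24}$$

*Proof.* By (20) and (22), we can choose $r=c\zeta_*$ so that $tE[|K|;R\le r]\le1/2$. Then (1) gives
$$S/2\le E[\min(h|K|,1);R>r]\le\min\big\{P(R>r),\,[D\,P(R>r)]^{1/2}\big\}.\tag{25}$$
Hence $S\lesssim\pi(\zeta_*)+\theta$. If this $r$ is less than $1$, then $\zeta_*$ is bounded, and the two bounds we draw from (25) are trivial.

For $1<x\le2$ it follows from (18) that $h\chi_3/\chi_2\lesssim1$. Insert $y-1+e^{-y}\ge y^2/(2+y)$ in (14), and apply Jensen's inequality to the law biased by $|K|^2$:
$$\frac{th\chi_2}{2+h\chi_3/\chi_2}\le x-1\le\frac{th\chi_2}{2}.$$
Since $\chi^2/\chi_2\asymp\pi(\zeta_*)$, we get $S\asymp\pi(\zeta_*)(x-1)$. Then $h\chi_3/\chi_2\lesssim x-1$, which proves (23).

For $x\ge2$, monotonicity in $p$ gives $S\gtrsim\pi(\zeta_*)$, and $S\ge\theta$ by (1). Now (25) gives $D\gtrsim S$. The reverse bound is immediate. ∎

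*Proof of Theorem 2(a).* For $x\le2$ we have $\zeta(p)\lesssim\zeta_*$, so Theorem 1 applies. Equation (15) follows from (18) and (22). Since $w\to0$ uniformly for $1/2\le x\le2$, continuity in $p$ shows that every real value of $(x-1)/w$ is attained.

For $x\ge2$ the lattice may be critical or supercritical, and we verify (P1)–(P3) directly. By (22) and (24), $hnD\gtrsim(L/\zeta_*)^2$, which is (P3).

Fix $u>0$ and choose $\zeta_*\ll r\ll L$. Let $X_v=1$ if $R_v>r$, and $X_v=1-e^{-uh|K_v|}$ otherwise. Since $ye^{-uhy}\le1/(uh)$,
$$0\le\sum_vX_v-\bar F(us_*)\le\frac{N_r}{uh}.$$
By (21), the right side has mean $O((\zeta_*/r)^2n\pi(\zeta_*))=o(nS)$. Moreover $nM(uh)$ lies between $E\bar F(us_*)$ and $E\sum X_v$.

The variables $X_0$ and $X_v$ are independent when $|v|>2r+2$. Otherwise their covariance is at most $P(0\leftrightarrow v)$, by the argument for (9). So (19) and (24) give
$$\operatorname{Var}\sum_vX_v\lesssim nr^2S^2=o(n^2S^2).$$
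Finally, the conditional variance of $F(us_*)$ is at most $\bar F(us_*)/(uh)=o_P(n^2S^2)$. Therefore
$$F(us_*)=nM(uh)+o_P(nS).$$

The convergence is uniform on each interval $[\delta,2]$, because $F$ is increasing and $M(uh)/S$ is Lipschitz there with constant $1/\delta$. Now (13) and (24) give (P1). Since $Z\ge-\delta s_*$ on $[0,\delta s_*]$ for every $\delta$, they also give (P2). ∎

*Proof of Theorem 2(b).* Suppose the convergence holds. Set $\zeta=\infty$ for $p\ge1/2$. Along a subsequence, $L/\zeta(p)$ either diverges or stays bounded.

Suppose first that it diverges. Then $x\lesssim\Gamma\zeta/L\to0$, so Theorem 1(a) and (10) give $\sum C_j^2=(1+o_P(1))W_2$. Comparing the largest component with the clusters inside it,
$$C_1^2\le C_1K_{\max}+\sum_jC_j^2-W_2.$$
As $K_{\max}^2=o_P(W_2)$, we get $C_1^2=o_P(\sum C_j^2)$. This contradicts $\gamma_1>0$.

Suppose next that $L/\zeta$ is bounded. Put $m=L^2\pi(L)$ and $r=cL$, with $c$ small. By (17), the expected number of sites with $R_v>r$ is $\gtrsim m$. These sites lie in at most $N_r$ clusters, so
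$$m\lesssim E[N_rK_{\max}]\lesssim(EK_{\max}^2)^{1/2}.$$
By (4), $P(K_{\max}<\epsilon m)\lesssim\epsilon$. Hence $a_L\gtrsim m$.

Call a cluster *narrow* if it is not wide at scale $r$. Fix $\delta\in(0,1/2)$. By (20), we may reduce $c$ so that $tE[|K|;R\le r]\le\delta$. The narrow clusters then have $\rho\le1/2$, except with probability $2\delta$.

Consider the clusters of diameter between $\ell/2$ and $\ell$. By Hölder's inequality, (20), (21) and (16), the expected sum of the $3/2$ powers of their sizes is at most
$$(EN_{\ell/2})^{1/4}\big(nE[|K|;R\le\ell]\big)^{3/4}\lesssim L^2\ell\,\pi(\ell)^{3/2}\lesssim(\ell/L)^{1/4}m^{3/2}.$$
Summing over dyadic $\ell$, the narrow cluster sizes $y_i$ satisfy $E\sum y_i^{3/2}\lesssim m^{3/2}$.

Restrict the network to the narrow clusters, and let $C(i)$ be the size of the component containing cluster $i$. The sum of the $3/2$ powers of the component sizes is $\sum_iy_iC(i)^{1/2}$. By (12) and Jensen's inequality, its conditional mean is at most $\sqrt2\sum y_i^{3/2}$.

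All but at most $N_r$ components of the full network are components of this restricted network. Outside an event of probability $2\delta$, therefore,
$$\sum_jC_j^{3/2}\le N_rC_1^{3/2}+O_P(m^{3/2}).$$
By Fatou's lemma, $\sum\gamma_j^{3/2}<\infty$ with positive probability. On that event $\epsilon^{3/2}\#\{j:\gamma_j\ge\epsilon\}\to0$ as $\epsilon\to0$.

However, Janson and Spencer [18, Theorem 1.2] proved that the mean and variance of $\#\{j:\gamma_j\ge\epsilon\}$ are both asymptotic to $(2/9\pi)^{1/2}\epsilon^{-3/2}$. This is a contradiction.

At $p=p_c(\phi)$ we are in the second case, so the lower bound on $C_1$ is already proved. The wide clusters have total size $Y$ with $EY\lesssim n\pi(r/2)\lesssim m$. By (12), the restricted components attached to them have conditional mean total size at most $Y\rho/(1-\rho)\le Y$. Every other component has size $O_P(m)$ by the bound on $3/2$ powers. As $\delta$ is arbitrary, $C_1=O_P(m)$. ∎

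## V. Scaling forms

The two parts of Theorem 2 combine into one form, valid for every $0<\phi\le1$. At the threshold, the largest outbreak has order in probability
$$C_1\asymp L^{4/3}\ell^{2/3}\pi(\ell),\qquad\ell=\min(L,\zeta_*).\tag{26}$$

The leading term of (23) was obtained in [2], where its coefficient $2\chi^2/\chi_2$ was argued to be of order one. In fact it has order $\pi(\zeta_*)$ and vanishes as $\phi\to0$. This agrees with the anomalous amplitudes that Hastings [6] predicted in other models.

To express the window in terms of $p$, we show that for $p<1/2$ bounded away from zero,
$$\chi'(p)\asymp\chi(p)/(\tfrac12-p).\tag{27}$$
Fix a neighbor $e$ of the origin. Russo's formula gives
$$\chi'=\frac4{1-p}\sum_{y,z}Q(y,z),\qquad Q(y,z)=P(0\leftrightarrow y,\ e\leftrightarrow z,\ 0\nleftrightarrow e).$$
Let $A_1(r)$ and $A_4(r)$ be the probabilities at $p$ of one arm and of four alternating arms to distance $r$. Beyond $\zeta$, both decay exponentially on the scale $\zeta$. Kesten's relation [15, 16] gives
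$$\sum_zA_4(|z|/3)\asymp\zeta^2A_4(\zeta)\asymp(\tfrac12-p)^{-1}.$$

For the upper bound we may take $|z|\le|y|$. If $|y|\le10|z|$, independence in disjoint boxes gives
$$Q\le A_4(|z|/3)\,A_1(|y-z|/40)^2.$$
If $|y|>10|z|$, it gives
$$Q\le A_4(|z|/3)\,A_1(|z|/3)\,P(B_{2|z|}\leftrightarrow B_{|y|/2}^c)\,A_1(|y|/3).$$
By quasi-multiplicativity, the product of the middle two factors is $\lesssim\pi(\min(|y|,\zeta))$. In both cases the sum over $y$ is $\lesssim A_4(|z|/3)\,\zeta^2\pi(\zeta)^2$. Summing over $z$ gives the upper bound.

For the lower bound, take $y$ and $z$ in boxes of radius $\zeta/10$ centered at $\mp\zeta e$. By arm separation [15, 16], the four arms from the bond can be required to end on the four sides of $B_{\zeta/2}$, at constant cost. The standard RSW–FKG gluing closes the two dual arms into a circuit, and joins the open arms to arms from $y$ and $z$. Thus $Q\gtrsim A_4(\zeta)\pi(\zeta)^2$ for order $\zeta^4$ pairs, proving (27).

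Integrating (27) gives $|x-1|\asymp|p-p_c|/(\frac12-p_c)$ for $1/2\le x\le2$. The table collects the results. Its last column inserts the accepted values $\pi(r)\approx r^{-5/48}$ and $\zeta\approx(\frac12-p)^{-4/3}$, which were proved for the triangular lattice in [19]. None of our proofs uses them.

| Quantity | Proved order | With the accepted exponents |
|---|---|---|
| Crossover value of $\phi$ | $L^{-2}\pi(L)^{-2}$ | $L^{-43/24}$ |
| Crossover number of shortcuts | $\pi(L)^{-2}$ | $L^{5/24}$ |
| Window width in $p$, for $\Gamma\to\infty$ | $(\frac12-p_c)(\zeta_*/L)^{2/3}$ | $\phi^{2/43}L^{-2/3}$ |
| Critical outbreak, for $\Gamma\to\infty$ | $L^{4/3}\zeta_*^{2/3}\pi(\zeta_*)$ | $\phi^{-27/86}L^{4/3}$ |
| Amplitude in (23), and $S$ at $p=\frac12$ | $\pi(\zeta_*)$ | $\phi^{5/86}$ |

At $\phi=L^{-43/24}$ the window and the critical outbreak become $L^{-3/4}$ and $L^{91/48}$, the values for ordinary planar percolation.

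## VI. Conclusions

In every dimension, a small world much larger than its lattice correlation length obeys the generating function solution outside the window $|x-1|\lesssim w$, and Aldous's law inside it. On the square lattice this mean-field transition occurs exactly when $\phi L^2\pi(L)^2\to\infty$. A diverging number of shortcuts is therefore not enough, although a small power of $L$ suffices.

We have proved necessity only for the nearest-neighbor square lattice. We have also not identified the limit law when $\Gamma$ tends to a positive constant, which should depend on the near-critical scaling limit of the plane.

## References

1. D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).
2. M. E. J. Newman, I. Jensen and R. M. Ziff, arXiv:cond-mat/0108542.
3. C. Moore and M. E. J. Newman, arXiv:cond-mat/0001393.
4. T. S. Turova and T. Vallier, arXiv:math/0612644.
5. M. Ozana, Europhys. Lett. **55**, 762 (2001).
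6. M. B. Hastings, arXiv:cond-mat/0304530.
7. D. Aldous, Ann. Probab. **25**, 812 (1997).
8. S. Bhamidi, N. Broutin, S. Sen and X. Wang, arXiv:1411.3417.
9. A. Blanc-Renaudie and A. Nachmias, arXiv:2512.19672.
10. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
11. T. Hutchcroft, arXiv:2008.11197.
12. I. Benjamini and O. Schramm, Electron. Commun. Probab. **1**, 71 (1996); M. Heydenreich and R. van der Hofstad, Commun. Math. Phys. **270**, 335 (2007).
13. T. Sellke, J. Appl. Probab. **20**, 390 (1983).
14. V. Limic, Bernoulli **25**, 2479 (2019); J. B. Martin and B. Ráth, Electron. J. Probab. **22** (2017).
15. H. Kesten, Commun. Math. Phys. **109**, 109 (1987).
16. P. Nolin, arXiv:0711.4948.
17. J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985).
18. S. Janson and J. Spencer, arXiv:math/0505529.
19. G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7** (2002); S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).
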